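\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem,hyperref}
\setlist[enumerate,1]{label={\upshape(\roman*)},leftmargin=*}
\numberwithin{equation}{section}
\newtheorem{thmX}{Theorem}
\renewcommand{\thethmX}{\Alph{thmX}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exam}[equation]{Example}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\A}{\mathbf A}
\newcommand{\PP}{\mathbf P}
\newcommand{\LL}{\mathbb L}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\B}{\mathbf B}
\newcommand{\sC}{\mathcal C}
\newcommand{\sF}{\mathcal F}
\newcommand{\sS}{\mathcal S}
\newcommand{\sX}{\mathcal X}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\MGL}{\mathrm{MGL}}
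\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\HZ}{\mathrm H\Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\CH}{\mathrm A}
\newcommand{\RG}{R\Gamma}
\newcommand{\vb}[1]{\langle #1\rangle}
\newcommand{\pow}[1]{[\![#1]\!]}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Maps}{Maps}

\title{The Borel construction with finite coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Khan and Ravi showed that the Borel construction computes the cohomology groups of a quotient stack with coefficients in an eventually coconnective motivic spectrum. This hypothesis excludes algebraic cobordism and K-theory. We prove the comparison for these, and for all Landweber exact theories, with finite coefficients invertible in the base field. It holds in every degree, for every affine algebraic group acting on a separated algebraic space. For integral coefficients and finite groups, we identify the obstruction in terms of torsion in higher Chow groups. In characteristic zero, we show that the two definitions of equivariant algebraic bordism agree modulo every integer, and that they agree integrally for actions with finitely many orbits.
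\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $k$ be a field of characteristic exponent $e$, and let $G$ be an affine algebraic group acting on a variety $X$. A motivic spectrum $E$ gives two kinds of equivariant cohomology groups: those of the stack $[X/G]$, and the limits of those of the approximations $X\times^GU_\nu$ to the Borel construction. Khan and Ravi \cite{KR} proved that the two constructions agree as spectra. The groups are thus related by an exact sequence
\[
0\to{\varprojlim_\nu}^1\,\mathrm H^{i-1}(X\times^GU_\nu,E)\to \mathrm H^i([X/G],E)\xrightarrow{\ \rho\ }\varprojlim_\nu \mathrm H^i(X\times^GU_\nu,E)\to0,
\]
and similarly in Borel--Moore homology. Their main theorem says that $\rho$ is bijective, after inverting $e$, when $E$ is eventually coconnective.

That theorem does not cover algebraic cobordism $\MGL$ or K-theory $\KGL$, for which \cite{KR} obtains the comparison only rationally. Other known cases use the Bia{\l}ynicki-Birula decomposition. Krishna treated torus actions on smooth projective varieties in cobordism \cite{Kr1}, and connected split reductive groups acting on such varieties in K-theory \cite{Kr2}. Tabuada and Van den Bergh \cite{TV} treated smooth filtrable varieties for $\A^1$-invariant localizing invariants, including K-theory with finite coefficients. Thomason's completion theorem \cite{Th} relies instead on finite generation, which he obtains over separably closed fields by inverting the Bott element.

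Our main result needs neither a decomposition nor finite generation.

\begin{thmX}\label{thm:A}
Let $G$ act on a separated algebraic space $X$ of finite type over $k$. Let $E$ be one of the following:
\begin{enumerate}
\item $L/m$, where $L$ is Landweber exact (for example $\MGL$ or $\mathrm{BP}$) and $m$ is invertible in $k$;
\item $\KGL/m$ for any $m\ge1$, or a Morava K-theory at any prime.
\end{enumerate}
Then the $E$-cohomology and Borel--Moore $E$-homology groups of $\{X\times^GU_\nu\}_\nu$ satisfy the Mittag--Leffler condition. In particular, $\rho$ is bijective in every degree and weight.
\end{thmX}

The groups in these towers need not be finite. Even over $\mathbf C$, Chow groups modulo a prime can be infinite \cite{To}. Nor is it enough that $E$ be a torsion $\MGL$-module (Example~\ref{ex:height}). Bijectivity extends to actions on stacks $X$ for which $[X/G]$ is a quotient of a separated algebraic space (Corollary~\ref{cor:stacks}). We do not treat the more general Artin stacks allowed in \cite{KR}.

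With integral coefficients Theorem~\ref{thm:A} is false, already for $B\mu_p$ over $\Q$ (Example~\ref{ex:Q}). Our second result locates the obstruction. Call an abelian group \emph{tame} if, for every prime $p$, its $p$-primary torsion is the direct sum of a divisible group and a group of finite exponent. Write $\CH_n(Y,s)$ for higher Chow groups with $e$ inverted. Write $\B^G_s(X;E)$ for the tower of Borel--Moore groups in the bidegrees $(2n+s,n)$, and $\rho_s$ for the corresponding comparison maps.

\begin{thmX}\label{thm:B}
Let $s\ge0$ and let $E$ be $\MGL[1/e]$ or $\KGL[1/e]$. Consider quasi-projective $k$-schemes and linearized actions. The following are equivalent:
\begin{enumerate}
\item The group $\CH_n(Y,s)$ is tame for all $Y$ and $n$.
\item The tower $\B^G_{s+1}(X;E^\wedge_p)$ is Mittag--Leffler for all $G$, all $X$ and all primes $p\ne e$.
\item The tower $\B^G_{s+1}(X;E)$ is Mittag--Leffler for all finite \'etale $G$ and all $X$.
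\end{enumerate}
These conditions imply that $\rho_s$ is bijective in the situations of \textup{(ii)} and \textup{(iii)}. If they fail and $k$ is countable or algebraically closed, then $\rho_s$ fails to be injective for $E$ and a trivial action of some $\mu_p$.
\end{thmX}

We do not know whether (i) holds for $k=\mathbf C$, nor whether it implies the integral statement for groups of positive dimension.

Now let $k$ have characteristic zero. In the bidegrees $(2n,n)$, $\rho$ is the surjection $\MGL^G_n(X)\to\Omega^G_n(X)$ onto the equivariant bordism of Heller and Malag\'on-L\'opez \cite{HML}. Khan and Ravi raise the question of its injectivity, and that of the exactness of
\[
\Omega^G_n(Z)\to\Omega^G_n(X)\to\Omega^G_n(X\smallsetminus Z)\to0\tag{$*$}
\]
for an invariant closed subscheme $Z$. They prove both rationally.

\begin{thmX}\label{thm:C}
Let $k$ have characteristic zero, and let $X$ be quasi-projective with linearized $G$-action.
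\begin{enumerate}
\item For every $m\ge1$ we have $\MGL^G_n(X)/m\simeq\Omega^G_n(X)/m$, and $(*)$ becomes exact after tensoring with $\Z/m$.
\item If $X$ has finitely many geometric orbits, then $\MGL^G_n(X)\simeq\Omega^G_n(X)$. In particular $\MGL^{2n,n}(BG)\simeq\Omega^n(BG)$ for every $G$.
\item If $X\smallsetminus Z$ has finitely many geometric orbits, then $(*)$ is exact.
\end{enumerate}
\end{thmX}

\subsection*{Contents}
After preliminaries in Sect.~\ref{sec:towers}, we show in Sect.~\ref{sec:euler} that Euler classes have bounded torsion on certain modules over the Lazard ring. This is in the spirit of Landweber's flatness results for classifying spaces \cite{La1}.

In Sect.~\ref{sec:filt} we prove a filtration theorem for the cobordism of an algebraic space. Landweber's theorem \cite{La2} concerns finitely presented modules. Building on work of Vishik \cite{Vi}, Sechin \cite{Se} applied it, with sharp degree bounds, to finitely presented submodules of $\Omega^*$ of a smooth variety. We need one finite filtration of the whole module, for every value of $s$.

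Sect.~\ref{sec:borel} contains the main argument, an induction over stabilizers by means of Euler classes. This kind of induction comes from equivariant topology; compare the proof of the Atiyah--Segal theorem in \cite{AHJM}. Here the bounds of Sect.~\ref{sec:euler} replace finite generation. Theorems~\ref{thm:A}, \ref{thm:B} and \ref{thm:C} are deduced in Sects.~\ref{sec:finite}, \ref{sec:integral} and \ref{sec:bordism}.

\subsection*{Notation}
A \emph{space} is a quasi-separated algebraic space of finite type over $k$. Algebraic groups need not be smooth. We put $\vb n=(n)[2n]$. The Lazard ring $\LL=\Z[x_1,x_2,\dots]$ is graded by $\deg x_i=i$. An \emph{$\MGL$-module} means a module in the homotopy category of $\SH(k)$.

We treat cohomology ($?=*$) and Borel--Moore homology ($?={!}$) together. For a space $a:Y\to\Spec(k)$, put
\[
E_s(Y)=\bigoplus_{n\in\Z}\pi_s\RG(Y,a^?E\vb{-n}).
\]
If $E$ is an $\MGL$-module, this is a graded $\LL$-module on which first Chern classes act with degree $-1$. For $?={!}$ and $E=\HZ[1/e]$ we denote it by $\CH_*(Y,s)$.

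Choose a representation $V$ of $G$ and a nonempty invariant open $U\subseteq V\smallsetminus0$ with free action, and put $U_\nu=V^\nu\smallsetminus(V\smallsetminus U)^\nu$. We require that each twist of $U$ by a $G$-torsor over a field have a rational point. This is automatic if $k$ is infinite. It holds over any $k$ if $G\subseteq\GL_r$ and $U=\GL_r$ is the set of invertible matrices.

For $f:[X/G]\to BG$, let $\sF=f^?(E|_{BG})$, and use the same letter for its inverse images along smooth morphisms. The \emph{Borel tower} is
\[
\B^G_s(X;E)=\Big\{\bigoplus_{n\in\Z}\pi_s\RG(X\times^GU_\nu,\sF\vb{-n})\Big\}_\nu .
\]
For an $\MGL$-module its terms are the $E_s(X\times^GU_\nu)$, up to a shift of grading. By \cite[\S6]{KR}, $\RG([X/G],\sF)$ is the homotopy limit of the $\RG(X\times^GU_\nu,\sF)$. Hence, in each degree $n$, the map $\rho_s$ is surjective with kernel $\varprojlim^1\B^G_{s+1}(X;E)$.

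\section{Towers}\label{sec:towers}

We regard towers of graded modules over a graded ring $R$ as objects of the abelian category of pro-modules. Kernels, monomorphisms and diagram chases refer to this category. Shifts of grading are suppressed.

A tower is Mittag--Leffler if and only if it is isomorphic to a tower of surjections. Such towers have no $\varprojlim^1$. They are stable under quotients, extensions and tensoring with a module. The kernel of a morphism from a tower of surjections to a constant tower is eventually a tower of surjections, so it too is Mittag--Leffler.

Let $f\in R$ be homogeneous, and write $P[f]$ for its kernel on $P$. We say that $P$ has \emph{bounded $f$-torsion} if one power $f^b$ kills $P[f^N]$ for all $N$.

\begin{lem}\label{lem:towers}\leavevmode
\begin{enumerate}
\item Bounded $f$-torsion is stable under extensions. If $P$ has bounded $f$-torsion and bounded $g$-torsion, then it has bounded $fg$-torsion.
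\item If $f$ kills the kernel and cokernel of $\alpha:P\to Q$, there is $\alpha':Q\to P$ such that both composites are $f^2$.
\end{enumerate}
\end{lem}
\begin{proof}
Bounds add in an extension. If $b$ is a bound for $f$ and $g$ and $(fg)^Nx=0$, then $f^bg^Nx=0$, hence $(fg)^bx=0$. For (ii), multiplication by $f$ gives morphisms $Q\to\operatorname{im}\alpha$ and $\operatorname{im}\alpha\to P$, which we compose.
\end{proof}

An \emph{isogeny} is a morphism whose kernel and cokernel have finite exponent. By (ii), being isogenous is an equivalence relation. For abelian groups it preserves tameness, and also the property that the torsion subgroup has finite exponent.

\section{Euler classes}\label{sec:euler}

Let $F$ be the universal formal group law. For a prime $p$, let $v_i\in\LL$ be the coefficient of $t^{p^i}$ in $[p](t)$, so that $v_0=p$. Put $I_{p,h}=(v_0,\dots,v_{h-1})$. For $i\ge1$, the element $v_i$ is a unit multiple of $x_{p^i-1}$ modulo $p$ and decomposables.

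\begin{defn}
A graded $\LL$-module $N$ is \emph{basic} if for every prime $p$ there is $h\ge0$ such that $I_{p,h}N=0$ and $v_i$ is injective on $N/I_{p,i}N$ for all $i\ge h$. It is \emph{regular} if it has a finite filtration with basic quotients.
\end{defn}

Let $R=\LL\pow{t_1,\dots,t_r}$ be the graded power series ring with $\deg t_i=-1$. Write $N\pow t$ for the \emph{tower} $\{N[t_1,\dots,t_r]/(t_1^\nu,\dots,t_r^\nu)\}_\nu$. For $\chi=(a_1,\dots,a_r)\in\Z^r$, put
\[
c_\chi=[a_1](t_1)+_F\dots+_F[a_r](t_r).
\]
For a subgroup $\Lambda\subseteq\Z^r$ with basis $\chi_1,\dots,\chi_q$, put $N_\Lambda=N\pow t/(c_{\chi_1},\dots,c_{\chi_q})$. A change of basis multiplies the vector $(c_{\chi_i})_i$ by a matrix over $R$ which is invertible modulo $(t_1,\dots,t_r)$, hence invertible. So $N_\Lambda$, and the Koszul complex of the $c_{\chi_i}$, depend up to isomorphism only on $\Lambda$.

\begin{prop}\label{prop:euler}
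Let $N$ be regular and let $\Lambda\subseteq\Z^r$ have basis $\chi_1,\dots,\chi_q$.
\begin{enumerate}
\item The Koszul complex of $c_{\chi_1},\dots,c_{\chi_q}$ on $N\pow t$ has no higher homology. In particular, each $c_{\chi_i}$ is a monomorphism modulo the preceding ones, and $(-)_\Lambda$ preserves short exact sequences of regular modules.
\item The tower $N_\Lambda$ has bounded $c_\chi$-torsion for every $\chi\in\Z^r$.
\end{enumerate}
\end{prop}

The proof uses the following observation.

\begin{lem}\label{lem:series}
Let $N$ be basic and $m\ge1$. Modulo the annihilator of $N$ we have $[m](t)=t^\ell u(t)$, where $u(0)$ is injective on $N$ and $N/u(0)N$ is regular.
\end{lem}
\begin{proof}
If $N$ is torsion-free, take $\ell=1$. Then $u(0)=m$, and $N/m$ is filtered by the basic modules $N/p$ for $p\mid m$. Otherwise we have $h\ge1$ for some $p$. Write $m=m'p^a$ with $m'$ prime to $p$. Modulo $I_{p,h}$ the leading term of $[p](t)$ is $v_ht^{p^h}$, so that of $[m](t)$ is $m'v_h^bt^{p^{ah}}$ for some $b\ge0$. The module $N/v_h^b$ is filtered by copies of the basic module $N/v_h$.
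\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:euler}]
(i) We use induction on $q$. The functor $N\mapsto N\pow t$ is exact, so we may take $N$ basic. By the elementary divisor theorem and a change of coordinates in $R$, we may assume $c_{\chi_i}=[m_i](t_i)$ with $m_i\ge1$. Write $[m_1](t_1)=t_1^\ell u(t_1)$ as in Lemma~\ref{lem:series}.

The series $u$ is injective on $N[t_1]/t_1^\nu$, with cokernel filtered by copies of $N/u(0)$. So the kernel of $t_1^\ell u$ is that of $t_1^\ell$, and these kernels form a zero pro-object. For $\nu\ge\ell$, the cokernel $N_\nu$ of $t_1^\ell u$ is an extension of $N[t_1]/t_1^\ell$ by $N[t_1]/(t_1^{\nu-\ell},u)$, hence is regular. Our complex therefore has the same homology as the Koszul complex of $[m_2](t_2),\dots,[m_q](t_q)$ on
\[
\{N_\nu[t_2,\dots,t_r]/(t_2^\mu,\dots,t_r^\mu)\}_{\nu,\mu}.
\]
By induction the higher homology is a zero pro-object for each fixed $\nu$. It is therefore zero as a doubly indexed pro-object.

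(ii) By (i) and Lemma~\ref{lem:towers} we may take $N$ basic. If $\chi$ has infinite order modulo $\Lambda$, then $c_\chi$ is a monomorphism by (i). Suppose it has order $m$. Choose a basis $\psi_1,\dots,\psi_q$ of $\Lambda'=\Lambda+\Z\chi$ such that $m\psi_1,\psi_2,\dots,\psi_q$ is a basis of $\Lambda$. (If $q=0$ then $c_\chi=0$ and there is nothing to prove.) As $\chi$ and $\psi_1$ are multiples of each other modulo $\Lambda$, the operators $c_\chi$ and $c:=c_{\psi_1}$ on $N_\Lambda$ divide each other. It is enough to treat $c$.

Put $P=N\pow t/(c_{\psi_2},\dots,c_{\psi_q})$, so that $N_\Lambda=P/c^\ell u(c)P$ with $\ell,u$ as in Lemma~\ref{lem:series}. By (i), $c$ is a monomorphism on $P$. Applying $(-)_{\Lambda'}$ to $0\to N\to N\to N/u(0)\to0$ shows that $u(c)$ is a monomorphism on $P/cP=N_{\Lambda'}$. It follows that $c$ is a monomorphism on $P/u(c)P$: if $cx=u(c)y$, then $y=cz$ for some $z$, and so $x=u(c)z$. Thus all $c$-power torsion of $N_\Lambda$ lies in $u(c)N_\Lambda$, which is killed by $c^\ell$.
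\end{proof}

\section{A filtration theorem}\label{sec:filt}

Let $S_\alpha$ denote the Landweber--Novikov operations. An \emph{LN-module} is a graded $\LL$-module $M$, bounded below, with additive operators $S_\alpha$ of degree $-|\alpha|$ such that $S_0=\mathrm{id}$ and
\[
S_\alpha(\lambda x)=\sum_{\beta+\gamma=\alpha}S_\beta(\lambda)S_\gamma(x)\qquad(\lambda\in\LL,\ x\in M).
\]
An element is \emph{primitive} if the $S_\alpha$ with $\alpha\ne0$ kill it. Elements of lowest degree are primitive.

We use two classical facts. First, $\lambda\mapsto\sum_{|\alpha|=\deg\lambda}S_\alpha(\lambda)b^\alpha$ embeds $\LL$ as a subring of $\Z[b_1,b_2,\dots]$, of finite index in each degree. Second, for $h\ge1$ the ideal $I_{p,h}$ is invariant, and the primitives of $\LL/I_{p,h}$ form the subring $\F_p[v_h]$ \cite{La3}.

\begin{defn}
Let $\sC$ be the category of LN-modules $M$ having a presentation with generators and relations in bounded degrees. Equivalently, $\Tor^\LL_i(M,\Z)$ is \emph{bounded}, that is, concentrated in finitely many degrees, for $i=0,1$.

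An LN-module is \emph{standard} if it is $\LL\otimes V$ for an abelian group $V$, or $\LL/I_{p,h}\otimes V$ for an $\F_p$-vector space $V$ and $h\ge1$. In both cases $V$ lies in a single degree. An LN-module is \emph{good} if it has a finite filtration by LN-submodules with standard quotients.
\end{defn}

\begin{thm}\label{thm:filt}
For every space $Y$ and every $s$, the module $\MGL[1/e]_s(Y)$ lies in $\sC$ and is good. As an $\LL$-module it is isogenous to $\LL\otimes\HZ[1/e]_s(Y)$.
\end{thm}

We first prove the algebraic part. Let $F_jM$ be the submodule generated by the elements of degree $\le j$.

\begin{prop}\label{prop:C}
Let $M\in\sC$.
\begin{enumerate}
\item As an $\LL$-module, $M$ is isogenous to $\LL\otimes V$, where $V=M\otimes_\LL\Z$.
\item $M$ is good, by a filtration refining $F_\bullet M$.
\item $\sC$ is closed under kernels, cokernels and extensions of LN-modules.
\item If the torsion subgroup of $M$ has finite exponent, then $M$ has a finite filtration with basic quotients such that every $\LL$-linear endomorphism of negative degree carries each step into the preceding one.
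\end{enumerate}
\end{prop}
\begin{proof}
(i) Suppose that $M$ lives in degrees $\ge0$ and is presented in degrees $\le D$. The map
\[
M\to\Z[b]\otimes V,\qquad x\mapsto\sum_\alpha b^\alpha\otimes\overline{S_\alpha x}
\]
is $\LL$-linear. Choose an integer $c\ne0$ with $c\,\Z[b]_j\subseteq\LL_j$ for $j\le D$. Composing with $c:\Z[b]_{\le D}\to\LL_{\le D}$ gives a map $M_{\le D}\to\LL\otimes V$ that is $\LL$-linear in this range of degrees. It therefore extends to an $\LL$-linear map $\phi:M\to\LL\otimes V$. Consider
\[
\LL\otimes V_j\longrightarrow F_jM/F_{j-1}M\xrightarrow{\ \phi\ }\LL\otimes V_j.
\]
The first map is surjective and the composite is $c$. So both maps have kernel and cokernel killed by $c$, and $\phi$ is an isogeny.

(ii) All the groups $\Tor^\LL_i(-,\Z)$ of a good module are bounded, as one sees from Koszul resolutions. This gives the following principle.
\begin{itemize}
\item[$(\dagger)$] Let $M\in\sC$ and let $M'\subseteq M$ be an LN-submodule generated in bounded degrees. Then $M/M'\in\sC$. If $M/M'$ is good, then $M'\in\sC$.
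\end{itemize}
Since $M$ has a bounded presentation, $M=\LL\otimes_{\LL'}M^\flat$ for some graded module $M^\flat$ over $\LL'=\Z[x_1,\dots,x_d]$. We fix $d$ and prove the claim for all objects of $\sC$ that are extended from $\LL'$ as modules. As $\LL$ is free over $\LL'$, being extended passes to submodules generated by elements of $M^\flat$, and to the quotients by them. We only apply induction to such submodules and quotients.

Take for $M'$ the submodule generated by the lowest degree. By $(\dagger)$ and induction on the number of degrees of generators, we may assume that $M$ is generated by $V=M_0$.

\emph{Case 1: $I_{p,h}M=0$ for some $p$ and some $h\ge1$.} Write $M=(\LL/I_{p,h}\otimes V)/K$. Here $K$ is an LN-submodule with $K_0=0$, generated in degrees $\le D$ for some $D$. If $K=0$ then $M$ is standard. Otherwise the lowest degree part of $K$ is primitive, so it equals $v_h^a\otimes W$ with $a\ge1$ and $0\ne W\subseteq V$. If $p^h-1>d$, then $v_h$ is injective on $M=M^\flat[x_{d+1},x_{d+2},\dots]$, which is a contradiction. So the claim holds for large $h$. We use descending induction on $h$, and may assume $v_h\in\LL'$.

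For fixed $h$ and $D$, we use descending induction on the lowest degree of $K$. Put $M'=\LL W\subseteq M$. The module of relations of $M/M'$ is the image of $K$ in $\LL/I_{p,h}\otimes V/W$. It is generated in degrees $\le D$, and is zero or begins in a higher degree than $K$. So $M/M'$ is good, and $M'\in\sC$ by $(\dagger)$.

The module $M'$ is generated in one degree and killed by $I_{p,h}$ and $v_h^a$. Such modules are good, by induction on $a$. Indeed, $v_h$ is an LN-endomorphism of $M'$. The quotient $M'/v_hM'$ is killed by $I_{p,h+1}$, so it is good by the induction on $h$. By $(\dagger)$, the submodule $v_hM'$ lies in $\sC$. It is generated in one degree and killed by $v_h^{a-1}$.

\emph{Case 2: the general case.} By the proof of (i), the kernel of $\LL\otimes V\to M$ lies in $\LL\otimes V[c]$ for some $c\ge1$. Put $M'=\LL\cdot V[c]$. Then $M/M'=\LL\otimes(V/V[c])$ is standard, so $M'\in\sC$. For a prime $p\mid c$, the quotient $M'/pM'$ is good by Case~1. Hence $pM'$ lies in $\sC$, and it is killed by $c/p$. Induction on $c$ shows that $M'$ is good.

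(iii) Closure under cokernels and extensions is clear. By (ii), all Tor groups of objects of $\sC$ are bounded. The long exact sequences then give the same for images and kernels.

(iv) By (i), the torsion of each $V_j$ has finite exponent. So the quotients $\LL\otimes(V_j/V_j[c])$ produced in (ii) are filtered by modules $\LL\otimes W$, with $W$ torsion-free or killed by a prime. These and the other standard quotients are basic. An endomorphism of negative degree sends $F_jM$ into $F_{j-1}M$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:filt}]
We invert $e$ throughout. In $\SH(k)[1/e]$, compact objects are dualizable, and the objects $a_*\mathbf 1$ and $a_!\mathbf 1$ are compact. For schemes this follows from \cite[\S3]{EK}, and it extends to spaces by Nisnevich excision. Hence
\begin{equation}\label{eq:corep}
\RG(Y,a^?E)\simeq\Maps(K,E),
\end{equation}
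naturally in $E$, for a compact object $K$. Put $M^s=\MGL_s(Y)$.

We claim that $M^s=0$ for $s\ll0$, that each $M^s$ is bounded below, and that each $\HZ_s(Y)$ is bounded. These conditions on $K$ define a thick subcategory stable under twists, so it suffices to check them for the suspension spectrum of a smooth scheme $S$. There $\MGL^{i,j}(S)$ and $\HZ^{i,j}(S)$ vanish if $i>2j$ or $i>j+\dim S$, and the latter also vanishes if $j<0$; for $\MGL$ use the slice spectral sequence \cite[\S8]{Ho}. This proves the claim. In particular $M^s$ is an LN-module.

The Hopkins--Morel--Hoyois theorem \cite{Ho} says that $\MGL/(x_1,x_2,\dots)\simeq\HZ$. The Koszul filtration of this quotient gives a convergent spectral sequence of graded groups
\[
E^2_{i,s}=\Tor_i^\LL(M^s,\Z)\Longrightarrow\HZ_{i+s}(Y),\qquad d^r:E^r_{i,s}\to E^r_{i-r,s+r-1}.
\]
Suppose inductively that $M^j\in\sC$ for all $j<s$. By Proposition~\ref{prop:C}, $E^2_{i,j}$ is bounded for all $i$ and all $j<s$. The terms $E^2_{0,s}$ and $E^2_{1,s}$ support no differentials. They receive finitely many, all from bounded terms, and the abutment is bounded. So these two terms are bounded. Thus $M^s$ lies in $\sC$ and is good.

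The higher Tor groups of a good module have finite exponent. So the edge map $M^s\otimes_\LL\Z\to\HZ_s(Y)$ is an isogeny, and Proposition~\ref{prop:C}(i) gives the last statement.
\end{proof}

\section{The Borel construction}\label{sec:borel}

In this section $E$ is an $\MGL$-module. For $T=\Gm^r$ we form the Borel tower with $U=\Gm^r$ and $U_\nu=(\A^\nu\smallsetminus0)^r$. Then $U_\nu/T=(\PP^{\nu-1})^r$, so $\B^T_s(X;E)$ is a tower of $R$-modules, and $c_\chi$ acts as the Euler class of the character $\chi$.

\subsection{Reduction to a torus}
The next lemma is a form of the approximation results of \cite[\S4.2]{MV} and \cite[\S2]{KR}. It applies to both kinds of $U_\nu$.

\begin{lem}\label{lem:approx}
Let $P\to Y$ be a $G$-torsor over a space and let $\sF\in\SH(Y)$. Then $\pi_s\RG(Y,\sF)\to\{\pi_s\RG(P\times^GU_\nu,\sF)\}_\nu$ is a pro-isomorphism. The same holds after summing over the twists $\vb n$.
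\end{lem}
\begin{proof}
The smooth morphism $P\times^GU\to Y$ is surjective on field-valued points, so it has Nisnevich-local sections. By finitely many Mayer--Vietoris sequences and the five lemma, we may assume it has a section $\sigma$. The homotopies $(u,\tau\sigma)$ and $(\tau u,\sigma)$, for $\tau\in\A^1$, connect the transition map $u\mapsto(u,0)$ over $Y$ to a map which factors through $Y$.
\end{proof}

\begin{lem}\label{lem:torus}
Let $G$ act on a space $X$. Embed $G$ in $\GL_r$, let $T$ be the diagonal torus, and put $X'=\GL_r\times^GX$. Then $\B^G_s(X;E)$ is a retract of $\B^T_s(X';E)$.
\end{lem}
\begin{proof}
Put $\sX=[X/G]=[X'/\GL_r]$ and $\sX'=[X'/T]$, and let $\sX_\nu$ and $\sX'_\mu$ be their Borel approximations. The morphism $\sX'\to\sX$ is an iterated affine bundle over a complete flag bundle. So the inverse image of $\sF$ is the sheaf attached to $X'$, up to a Thom twist. By the projective bundle formula, $\B^G_s(X;E)$ is a retract of the tower attached to the spaces $\sX'\times_\sX\sX_\nu$. Apply Lemma~\ref{lem:approx} to $\sX'_\mu\times_\sX\sX_\nu$, once in each index. This identifies that tower with $\B^T_s(X';E)$.
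\end{proof}

\subsection{Induction over stabilizers}
Let $T$ act on a separated space $X$. The stabilizer of a field-valued point is the base change of a closed subgroup of $T$, and by noetherian induction only finitely many subgroups occur. For each closed subgroup $A$, the fixed locus $X^A$ is closed. If $A$ is maximal among the stabilizers, then $T/A$ acts freely on $X^A$, so $X^A/(T/A)$ is a space.

\begin{defn}
We say that $E$ is \emph{$s$-regular} at a space $Y$ if, for every $j\le s$ and every finite set of line bundles on $Y$, the module $E_j(Y)$ has a finite filtration with basic quotients such that the first Chern classes of these bundles carry each step into the preceding one.
\end{defn}

\begin{thm}\label{thm:main}
Let $\sS$ be a class of separated $T$-spaces, stable under $X\mapsto X\times(W\smallsetminus0)$ for all representations $W$ of $T$. Suppose that $E$ is $s$-regular at $X^A/(T/A)$ whenever $X\in\sS$ and $A$ is a maximal stabilizer of $X$. Then $\B^T_{s+1}(X;E)$ is Mittag--Leffler for all $X\in\sS$.
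\end{thm}

We begin with the case of a single stabilizer.

\begin{lem}\label{lem:single}
Let $T$ act on a space $Z$ through a free action of $T/A$, and suppose that $E$ is $s$-regular at $Y=Z/(T/A)$. Then $\B^T_{s+1}(Z;E)$ is Mittag--Leffler, and $\B^T_s(Z;E)$ has bounded $c$-torsion for every product $c$ of classes $c_\chi$.
\end{lem}
\begin{proof}
Let $\chi_1,\dots,\chi_q$ be a basis of the group $\Lambda$ of characters trivial on $A$. The morphism
\[
Z\times^TU_\nu\to Y\times(\PP^{\nu-1})^r
\]
is a $T/A$-torsor. It is the fibre product of $q$ punctured line bundles, with Euler classes $f_i=c_1(L_i)+_Fc_{\chi_i}$ for certain line bundles $L_i$ on $Y$. Let $Q^i_j$ be the tower formed by $E_j$ of the fibre product of the first $i$ of them. Then $Q^0_j=E_j(Y)\pow t$ and $Q^q_j=\B^T_j(Z;E)$. The Gysin sequences read
\[
0\to Q^{i-1}_j/f_i\to Q^i_j\to Q^{i-1}_{j-1}[f_i]\to0.
\]

For $j\le s$, choose a filtration of $E_j(Y)$ adapted to the $L_i$. For each of its quotients $N$, the class $f_i$ acts on $N\pow t$ as $c_{\chi_i}$. By Proposition~\ref{prop:euler}(i) and the snake lemma, $f_i$ is a monomorphism on $E_j(Y)\pow t/(f_1,\dots,f_{i-1})$. Moreover, $E_j(Y)\pow t/(f_1,\dots,f_q)$ has a finite filtration with quotients $N_\Lambda$. Induction on $i$ now gives
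\[
Q^i_j=E_j(Y)\pow t/(f_1,\dots,f_i)\qquad\text{for all }j\le s+1.
\]
So $Q^q_{s+1}$ is a quotient of a tower of surjections. The tower $Q^q_s$ has bounded $c$-torsion by Proposition~\ref{prop:euler}(ii) and Lemma~\ref{lem:towers}(i).
\end{proof}

We will also use a consequence of the localization triangle. If a class in $\MGL^{*,*}(Y)$ vanishes on a closed subspace, and another vanishes on the open complement, then their product is zero. So a class which is nilpotent on each member of a finite stratification is nilpotent, with exponent at most the sum of the exponents. In particular, first Chern classes on a space are nilpotent.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Sigma(X)$ be the set of closed subgroups of $T$ contained in some stabilizer. It is a finitely generated lower set in a poset with the descending chain condition. By K\"onig's lemma, such lower sets again satisfy the descending chain condition. So we may assume the theorem for all members of $\sS$ with strictly smaller $\Sigma$, and that $X$ is nonempty.

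Choose a maximal stabilizer $A$ and put $Z=X^A$. For every other stabilizer $B$, choose a character $\chi_B$ that is trivial on $B$ and nontrivial on $A$. Put
\[
W=\bigoplus_{B\ne A}\chi_B,\qquad c=\prod_{B\ne A}c_{\chi_B},\qquad H_j=\B^T_j(X;E),\qquad H'_j=\B^T_j(Z;E).
\]

\emph{Step 1: comparison with $Z$.} The complement $X\smallsetminus Z$ is stratified by the open parts $X_B\subseteq X^B$ where the stabilizer is exactly $B$, for $B\ne A$. On $X_B\times^TU_\nu$, the line bundle of $\chi_B$ is pulled back from the space $X_B/(T/B)$. So $c$ is nilpotent on $(X\smallsetminus Z)\times^TU_\nu$, with an exponent independent of $\nu$.

Let $i$ and $\iota$ be the inclusions of $[Z/T]$ and of its complement. Consider the triangle
\[
i_*i^!\sF\to\sF\to\iota_*\iota^*\sF\quad(?={!}),\qquad\text{or}\qquad\iota_!\iota^*\sF\to\sF\to i_*i^*\sF\quad(?=*).
\]
It gives a morphism between $H'_j$ and $H_j$ whose kernel and cokernel are killed by a power of $c$. By Lemma~\ref{lem:towers}(ii), in both cases there are $a\ge1$ and $R$-linear morphisms
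\[
H_j\longrightarrow H'_j\xrightarrow{\ \alpha_j\ }H_j
\]
with composite $c^a$. Lemma~\ref{lem:single} now has two consequences. First, $H_s$ has bounded $c$-torsion, say with bound $b$. Second, the image of $\alpha_{s+1}$ is Mittag--Leffler. This image contains $c^aH_{s+1}$, so it remains to show that $H_{s+1}/c^a$ is Mittag--Leffler.

\emph{Step 2: the quotient by $c^a$.} Put $X_N=X\times(W^{\oplus N}\smallsetminus0)\in\sS$. No nonzero vector of $W^{\oplus N}$ is fixed by $A$, so $\Sigma(X_N)\subseteq\Sigma(X)\smallsetminus\{A\}$. By induction, $\B^T_{s+1}(X_N;E)$ is Mittag--Leffler. The Gysin sequence gives
\[
0\to H_{s+1}/c^N\to\B^T_{s+1}(X_N;E)\to H_s[c^N]\to0.
\]
Restriction along $X_a\subseteq X_{a+b}$ maps the sequence for $N=a+b$ to the sequence for $N=a$. On the left it is the projection. On the right it is multiplication by $c^b$, since the Thom class of $W^{\oplus(a+b)}$ restricts to $c^b$ times that of $W^{\oplus a}$. By the choice of $b$, the map on the right is zero. Thus $H_{s+1}/c^a$ is exactly the image of $\B^T_{s+1}(X_{a+b};E)$, and so it is Mittag--Leffler.
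\end{proof}

\section{Finite coefficients}\label{sec:finite}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:torus} and Theorem~\ref{thm:main}, the conclusion holds for any $\MGL$-module which is $s$-regular at all spaces for all $s$.

Let $E=\MGL/m$, with $m$ invertible in $k$, and put $M^j=\MGL[1/e]_j(Y)$. There is an exact sequence
\[
0\to M^j/m\to E_j(Y)\to M^{j-1}[m]\to0,
\]
compatible with Chern classes. The outer terms lie in $\sC$, by Theorem~\ref{thm:filt} and Proposition~\ref{prop:C}(iii). Proposition~\ref{prop:C}(iv) then supplies the required filtrations.

Let $L$ be the spectrum attached to a Landweber exact graded $\LL$-module $L_*$. It represents the homology theory $\MGL_{*,*}(-)\otimes_\LL L_*$ on $\SH(k)$ \cite{NSO}. As in \eqref{eq:corep}, after inverting $e$ the Borel tower is corepresented by a sequence of dualizable objects. Hence
\[
\B^G_s(X;L/m)\simeq\B^G_s(X;\MGL/m)\otimes_\LL L_*,
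\]
which is Mittag--Leffler.

For (ii), we may take $m$ to be a power of a prime $p$. In each case there is $h\ge1$ such that $I_{p,h}$ acts nilpotently and $v_h$ acts invertibly on $E_j(Y)$. For $\KGL/m$ we have $h=1$, and for the Morava K-theory $x_{p^h-1}^{-1}\MGL/(p,x_i:i\ne p^h-1)$ it is the height. Filter $E_j(Y)$ by the powers of the ideal generated by $I_{p,h}$ and the given Chern classes. This filtration is finite and its quotients are basic.
\end{proof}

\begin{cor}\label{cor:stacks}
Let $E$ be as in Theorem~\ref{thm:A}. Let $G$ act on an Artin stack $X$ such that $[X/G]\simeq[Y/H]$, for a separated space $Y$ and an affine algebraic group $H$. Then $\rho$ is bijective in $E$-cohomology.
\end{cor}
\begin{proof}
Put $\sX=[X/G]$ and $\sX_\nu=X\times^GU_\nu$, and let $Y_\mu$ be the Borel approximations of $[Y/H]$. Each $\sX_\nu$ is open in a vector bundle over $\sX$, so it too is the quotient of a separated space by $H$. Theorem~\ref{thm:A} for $H$ and Lemma~\ref{lem:approx} give
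\[
\mathrm H^i(\sX,E)\simeq\varprojlim_\mu\mathrm H^i(Y_\mu,E)\simeq\varprojlim_{\mu,\nu}\mathrm H^i(Y_\mu\times_\sX\sX_\nu,E)\simeq\varprojlim_\nu\mathrm H^i(\sX_\nu,E).
\]
The same argument applies to the twists of $E$.
\end{proof}

\begin{cor}\label{cor:div}
Let $G$ act on a separated space, and let $L$ be Landweber exact. Every element of the kernel of $\rho$ for $L$ is divisible, in the source of $\rho$, by every integer invertible in $k$.
\end{cor}
\begin{proof}
Its image in $L/m$-theory lies in the kernel of $\rho$, hence is zero.
\end{proof}

\begin{exam}\label{ex:height}
Let $p\ne e$ and $E=\bigoplus_{h\ge1}\MGL/(v_0,\dots,v_{h-1})$, so that $E_0(k)=\bigoplus_h\LL/I_{p,h}$. Take $G=\mu_p$, $X=\Spec(k)$ and $U_\nu=\A^\nu\smallsetminus0$. Then $U_\nu/\mu_p$ is the punctured line bundle $\mathcal O(p)$ over $\PP^{\nu-1}$. So $\B^G_1(X;E)$ surjects onto the kernel of $[p](t)$ on $E_0(k)\pow t$. Taking constant terms in degree zero maps this kernel onto the tower of inclusions $\{\bigoplus_{h:\,p^h\ge\nu}\F_p\}_\nu$. The latter has nonzero $\varprojlim^1$, so $\rho_0$ is not injective.
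\end{exam}

\section{Integral coefficients}\label{sec:integral}

From now on we use Borel--Moore homology. In this section $E$ is $\MGL[1/e]$ or $\KGL[1/e]$, and $E_*$ is $\LL$ or $\Z[\beta^{\pm1}]$ respectively. The spectrum $\KGL$ is the Landweber exact spectrum attached to $\Z[\beta^{\pm1}]$ \cite{SO}. So in both cases Theorem~\ref{thm:filt} shows that
\begin{equation}\label{eq:isog}
E_s(Y)\text{ is isogenous to }E_*\otimes\CH_*(Y,s)\text{ as an $E_*$-module}.
\end{equation}

\begin{prop}\label{prop:mu}
Let $p\ne e$, and let $\mu_p$ act trivially on a quasi-projective scheme $Y$. Assume one of the following:
\begin{enumerate}
\item $\B^{\mu_p}_{s+1}(Y;E)$ is Mittag--Leffler;
\item $k$ is countable or algebraically closed, and $\rho_s$ is injective.
\end{enumerate}
Then the $p$-primary torsion of each $\CH_n(Y,s)$ is the direct sum of a divisible group and a group of finite exponent.
\end{prop}
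\begin{proof}
Put $g(t)=[p](t)/t$. For an $E_*$-module $M$, let $K(M)$ be the kernel of $g$ on $M\pow t$. It is also the kernel of $[p](t)$, because $t$ is a monomorphism. As in Example~\ref{ex:height}, $K:=K(E_s(Y))$ is a quotient of $\B^{\mu_p}_{s+1}(Y;E)$.

We claim that $K$ is Mittag--Leffler in each degree. This is clear in case (i). In case (ii) its $\varprojlim^1$ vanishes. Its terms consist of polynomials with $p$-primary torsion coefficients. They are countable, because $(E/p)_{s+1}(Y)$ is countable. (For $k$ algebraically closed, rigidity \cite{PY} reduces this to a countable algebraically closed field of definition.) A tower of countable groups with vanishing $\varprojlim^1$ is Mittag--Leffler \cite{Gr}, which proves the claim.

Put $V=\CH_n(Y,s)$ and $C_\nu=E_*[t]/(t^\nu,g)$. Since $g$ is injective on the free abelian group $E_*[t]/t^\nu$, we have $K(E_*\otimes V)=\{\Tor^\Z_1(C_\nu,V)\}_\nu$. The degree zero part $C_\nu^0$ admits ring homomorphisms
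\[
\Z/p^\nu\to C^0_\nu\to\Z[\zeta_p]/(1-\zeta_p)^\nu.
\]
The second specializes to the multiplicative group law and sends $\beta t$ to $1-\zeta_p$. The tower on the right is isomorphic to $\{\Z[\zeta_p]/p^\nu\}_\nu$, and $\Z$ is an additive direct summand of $\Z[\zeta_p]$. So $\{\Z/p^\nu\}_\nu$ is a retract of $\{C^0_\nu\}_\nu$. Therefore the tower $\{V[p^\nu]\}_\nu$, with transition maps $p$, is a retract of a graded piece of $K(E_*\otimes V)$.

By \eqref{eq:isog}, multiplication by some $p^a$ on $\{V[p^\nu]\}_\nu$ factors through a Mittag--Leffler tower. Hence, for $\mu$ large, the elements of $p^a\cdot p^{\mu-a-1}V[p^\mu]\subseteq V[p^{a+1}]$ lift to the inverse limit. So $p^{\mu-1}V[p^\mu]$ lies in the maximal divisible subgroup $D$ of $V[p^\infty]$. A complement of $D$ therefore has no element of order $p^\mu$.
\end{proof}

\begin{exam}\label{ex:Q}
By Tate's computation \cite[\S11]{Mi},
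\[
\CH_{-2}(\Spec\Q,2)=K_2(\Q)\simeq\Z/2\oplus\bigoplus_{\ell\text{ odd}}\F_\ell^\times.
\]
For every $p$, its $p$-primary part is reduced, and it has unbounded exponent by Dirichlet's theorem. So for $B\mu_p$ over $\Q$, the map $\rho_2$ is injective neither for $\MGL$ nor for $\KGL$.
\end{exam}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Proposition~\ref{prop:mu} gives (iii)$\Rightarrow$(i) and the last assertion. Bijectivity of $\rho_s$ follows from the Mittag--Leffler condition.

(i)$\Rightarrow$(ii). Let $\sS$ be the class of quasi-projective schemes with linearized $T$-action. It contains the scheme $X'$ of Lemma~\ref{lem:torus}. By Theorem~\ref{thm:main}, it suffices to show that $E^\wedge_p$ is $s$-regular at each $Y=X^A/(T/A)$ arising from $\sS$.

Such a $Y$ need not be separated, but it is a scheme with an ample family of line bundles. To see this, twist the linearized ample bundle on each component of $X^A$ so that $A$ acts trivially on it. Its punctured total space is quasi-affine, and $T/A\times\Gm$ acts freely on it with quotient $Y$. It is covered by affine nonvanishing loci of semi-invariant functions, and these have affine quotients. By the Jouanolou--Thomason lemma \cite[Prop.~4.4]{We}, some vector bundle torsor over $Y$ is affine. So (i) applies to $Y$. Moreover $\CH_*(Y,j-1)$ is a direct summand of $\CH_*(Y\times\Gm,j)$. Hence $\CH_*(Y,j)$ is tame for all $j\le s$.

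Write $L_0=\Ext(\Z/p^\infty,-)$ and $L_1=\Hom(\Z/p^\infty,-)$, applied degreewise. There is an exact sequence
\[
0\to L_0E_j(Y)\to(E^\wedge_p)_j(Y)\to L_1E_{j-1}(Y)\to0,
\]
compatible with Chern classes. The group $L_1V$ is always torsion-free. If $V$ is tame, then $L_0V$ is an extension of a torsion-free group by a group of finite exponent. So by \eqref{eq:isog}, the torsion of both outer terms has finite exponent for $j\le s$.

Suppose $E=\MGL[1/e]$. Additive functors preserve LN-modules, and $L_0,L_1$ preserve standard ones. By Proposition~\ref{prop:C}(ii),(iii) and the six-term exact sequence, they preserve $\sC$. So Proposition~\ref{prop:C}(iv) applies to both outer terms.

Suppose $E=\KGL[1/e]$. A $\Z[\beta^{\pm1}]$-module is basic if it is torsion-free or killed by a prime. Filter the torsion submodule by powers of the ideal generated by $p$ and the given Chern classes. Filter the torsion-free quotient by the annihilators of the powers of the ideal of these Chern classes. The quotients of the second filtration are torsion-free, so we obtain the required filtration.

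(ii)$\Rightarrow$(iii). Let $d$ be the order of $G$. Let $E'$ be the fibre of $E\to\widehat E:=\prod_{p\mid d,\,p\ne e}E^\wedge_p$, so that $d$ is invertible on $E'$. Consider pull-back followed by transfer along the finite \'etale morphism $X\to[X/G]$. On the $\nu$th term of $\B^G_j(X;E')$ it is multiplication by the transfer of $1$, an element of $\MGL^{0,0}(U_\nu/G)[1/e]$. This element equals $d$ at every point, so it differs from $d$ by a nilpotent. Hence $\B^G_j(X;E')$ is a retract of the tower attached to $X\times U_\nu$, which is pro-constant by Lemma~\ref{lem:approx}. In the exact sequence
\[
\B^G_{s+1}(X;E')\to\B^G_{s+1}(X;E)\to\B^G_{s+1}(X;\widehat E)\to\B^G_s(X;E'),
\]
the outer terms are thus pro-constant and the third is Mittag--Leffler. By Sect.~\ref{sec:towers}, so is the second.
\end{proof}

\section{Algebraic bordism}\label{sec:bordism}

Let $k$ have characteristic zero. Call a space $Y$ \emph{Chow-finite} if, for every finite extension $k'/k$, some nonzero integer multiple of the group $\CH_*(Y_{k'},0)$ is finitely generated.

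\begin{thm}\label{thm:orbits}
Let $G$ act on a separated space $X$. Assume one of the following:
\begin{enumerate}
\item $(X_{k'})^A$ is Chow-finite for every finite extension $k'/k$ and every diagonalizable subgroup $A\subseteq G_{k'}$;
\item $X$ has finitely many geometric orbits.
\end{enumerate}
Then $\B^G_1(X;\MGL)$ is Mittag--Leffler, so $\rho_0$ is bijective for $\MGL$.
\end{thm}

The groups having a finitely generated nonzero multiple form a Serre class. So Chow-finiteness passes to open subspaces and to products with open subsets of affine spaces. It can be checked on a finite stratification and, by transfer, after a finite extension of $k$.

\begin{lem}\label{lem:torsor}
Let $P\to Y$ be a torsor under an affine algebraic group $H$. If $P$ is Chow-finite, then so is $Y$.
\end{lem}
\begin{proof}
For $H=\mathbf G_a$ this is homotopy invariance. For $H=\Gm$, the Chow group of $P$ is the cokernel of a nilpotent endomorphism of the Chow group of $Y$, and the claim follows. In general, extend $k$ so that the identity component of $H$ has a split Borel subgroup $B$. By the first two cases, $P/B$ is Chow-finite.

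The morphism $P/B\to Y$ is proper and surjective, so its push-forward on Chow groups has cokernel of finite exponent. Indeed, over a nonempty open of $Y_{\mathrm{red}}$ it has a finite flat multisection, whose degree kills the cokernel there. One concludes by the localization sequence and noetherian induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbits}]
Let $\sS$ be the class of separated $T$-spaces $Z$ such that $Z^A$ is Chow-finite for every closed subgroup $A\subseteq T$. It is stable under products with $W\smallsetminus0$. For $Z\in\sS$ and a maximal stabilizer $A$, the space $Y=Z^A/(T/A)$ is Chow-finite by Lemma~\ref{lem:torsor}. So the torsion of $\MGL_0(Y)$ has finite exponent, by Theorem~\ref{thm:filt}. Also $\MGL_j(Y)=0$ for $j<0$, as one sees by stratifying $Y$ by smooth schemes. By Proposition~\ref{prop:C}(iv), $\MGL$ is $0$-regular at $Y$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:torus}, it now suffices to show that $X'=\GL_r\times^GX$ lies in $\sS$.

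Assume (i), and let $A\subseteq T$. The centralizer $C$ of $A$ in $\GL_r$ is open in an affine space. Since taking $A$-invariants is exact, $\operatorname{Lie}C=\mathfrak{gl}_r^A$ surjects onto every tangent space of $(\GL_r/G)^A$. After a finite extension of $k$, this fixed locus is therefore a finite disjoint union of open $C$-orbits of points $gG$, with $g\in\GL_r(k)$. The part of $X'^A$ over such an orbit is
\[
C\times^HX^{g^{-1}Ag},\qquad H=C\cap gGg^{-1}.
\]
It is Chow-finite by (i) and Lemma~\ref{lem:torsor}.

Assume (ii). After a finite extension, $X$ is stratified by orbits $G/H$. Then $X'^A$ is stratified by the $(\GL_r/H)^A$. These are Chow-finite by the previous paragraph, applied to $H$ acting on a point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We use two facts from \cite[\S8]{KR}. The target of $\rho_0$ for $\MGL$ is $\Omega^G_n(X)$, and the sequence
\[
\MGL^G_n(Z)\to\MGL^G_n(X)\to\MGL^G_n(X\smallsetminus Z)\to0
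\]
is exact. It surjects termwise onto $(*)$.

By Corollary~\ref{cor:div}, the kernel of $\rho_0$ lies in $m\,\MGL^G_n(X)$ for every $m$. So the two sequences become isomorphic after tensoring with $\Z/m$, which gives (i). Statement (ii) follows from Theorem~\ref{thm:orbits}.

For (iii), only exactness in the middle needs proof. Let $x\in\Omega^G_n(X)$ vanish on $X\smallsetminus Z$, and lift it to $\tilde x\in\MGL^G_n(X)$. By (ii) for $X\smallsetminus Z$, the class $\tilde x$ also vanishes there. So $\tilde x$ comes from $\MGL^G_n(Z)$, and $x$ comes from $\Omega^G_n(Z)$.
\end{proof}

\begin{thebibliography}{AHJM}
\bibitem[AHJM]{AHJM} J.\,F. Adams, J.-P. Haeberly, S. Jackowski, J.\,P. May, \emph{A generalization of the Atiyah--Segal completion theorem}, Topology 27 (1988).
\bibitem[EK]{EK} E. Elmanto, A.\,A. Khan, \emph{Perfection in motivic homotopy theory}, Proc. Lond. Math. Soc. 120 (2020).
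\bibitem[Gr]{Gr} B. Gray, \emph{Spaces of the same $n$-type, for all $n$}, Topology 5 (1966).
\bibitem[HML]{HML} J. Heller, J. Malag\'on-L\'opez, \emph{Equivariant algebraic cobordism}, J. Reine Angew. Math. 684 (2013).
\bibitem[Ho]{Ho} M. Hoyois, \emph{From algebraic cobordism to motivic cohomology}, J. Reine Angew. Math. 702 (2015).
\bibitem[KR]{KR} A.\,A. Khan, C. Ravi, \emph{Equivariant generalized cohomology via stacks}, arXiv:2209.07801, version of September 2025.
\bibitem[Kr1]{Kr1} A. Krishna, \emph{The motivic cobordism for group actions}, arXiv:1206.5952.
\bibitem[Kr2]{Kr2} A. Krishna, \emph{The completion problem for equivariant K-theory}, J. Reine Angew. Math. 740 (2018).
\bibitem[La1]{La1} P.\,S. Landweber, \emph{Coherence, flatness and cobordism of classifying spaces}, Proc. Adv. Study Inst. on Algebraic Topology, Aarhus (1970).
\bibitem[La2]{La2} P.\,S. Landweber, \emph{Associated prime ideals and Hopf algebras}, J. Pure Appl. Algebra 3 (1973).
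\bibitem[La3]{La3} P.\,S. Landweber, \emph{Annihilator ideals and primitive elements in complex bordism}, Illinois J. Math. 17 (1973).
\bibitem[Mi]{Mi} J. Milnor, \emph{Introduction to algebraic K-theory}, Ann. of Math. Stud. 72 (1971).
\bibitem[MV]{MV} F. Morel, V. Voevodsky, \emph{$\A^1$-homotopy theory of schemes}, Publ. Math. IH\'ES 90 (1999).
\bibitem[NS\O]{NSO} N. Naumann, M. Spitzweck, P.\,A. {\O}stv{\ae}r, \emph{Motivic Landweber exactness}, Doc. Math. 14 (2009).
\bibitem[PY]{PY} I. Panin, S. Yagunov, \emph{Rigidity for orientable functors}, J. Pure Appl. Algebra 172 (2002).
\bibitem[Se]{Se} P. Sechin, \emph{On the structure of algebraic cobordism}, Adv. Math. 333 (2018).
\bibitem[S\O]{SO} M. Spitzweck, P.\,A. {\O}stv{\ae}r, \emph{The Bott inverted infinite projective space is homotopy algebraic K-theory}, Bull. Lond. Math. Soc. 41 (2009).
\bibitem[TV]{TV} G. Tabuada, M. Van den Bergh, \emph{Motivic Atiyah--Segal completion theorem}, arXiv:2009.08448.
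\bibitem[Th]{Th} R.\,W. Thomason, \emph{Comparison of equivariant algebraic and topological K-theory}, Duke Math. J. 53 (1986).
\bibitem[To]{To} B. Totaro, \emph{Complex varieties with infinite Chow groups modulo 2}, Ann. of Math. 183 (2016).
\bibitem[Vi]{Vi} A. Vishik, \emph{Algebraic cobordism as a module over the Lazard ring}, Math. Ann. 363 (2015).
\bibitem[We]{We} C. Weibel, \emph{Homotopy algebraic K-theory}, Contemp. Math. 83 (1989).
\end{thebibliography}

\end{document}
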